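\documentclass[11pt,a4paper,oneside,reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\mono}{mono}

\title{On counting the regions of a toric arrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A \emph{toric arrangement} is a finite family of translated codimension-one subgroups of the torus $\RR^n/\ZZ^n$. The number of its regions is a common generalization of the volume of a zonotope and the number of acyclic orientations of a graph. We show that this number can be approximated to any relative error in randomized polynomial time, when the dimension is part of the input and the equations are written in binary. The same holds for the Euler characteristic of the complement of an elliptic arrangement. We also show that the arithmetic Tutte polynomial can be approximated efficiently on the segment $x=1$, $0\le y\le 1$, and that approximating it at any other rational point of the nonnegative quadrant is NP-hard or \#BIS-hard.
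\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{toric arrangement} $\cA$ in $\RR^n/\ZZ^n$ is a finite list of sets
\[
  H_e \coloneqq \{t \in \RR^n/\ZZ^n : \langle \chi_e, t\rangle = \theta_e\}, \qquad e\in E,
\]
where $\chi_e\in\ZZ^n\setminus\{0\}$ and $\theta_e\in\mathbb{Q}/\ZZ$. Its \emph{regions} are the connected components of the complement of $\bigcup_e H_e$. Toric arrangements are the periodic counterparts of hyperplane arrangements, and they arise in the study of lattice polytopes, vector partition functions and box splines~\cite{DCP}. Formulas for the number of regions were given by Ehrenborg, Readdy, and Slone~\cite{ERS} and by Moci~\cite{Moci}. These formulas have exponentially many terms. Here we ask whether the number of regions can be computed approximately.

A \emph{fully polynomial randomized approximation scheme} (FPRAS) for a nonnegative quantity is an algorithm that, with probability at least $3/4$, computes it up to a factor $1\pm\eps$, in time polynomial in $1/\eps$ and the size of the input. All our inputs are written in binary.

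\begin{question}\label{q:main}
Is there an FPRAS for the number of regions of a toric arrangement?
\end{question}

We have not seen this question posed in print, but it contains two well-studied problems, which lie at opposite extremes. If the $\chi_e$ span $\RR^n$ and the $\theta_e$ are generic, the number of regions is the volume of the zonotope $\sum_e[0,1]\chi_e$. This volume is \#P-hard to compute~\cite{DGH}, and it has an FPRAS by the work of Dyer, Frieze, and Kannan~\cite{DFK}. If instead $\cA$ consists of the equations $t_v=0$ and $t_u=t_v$, one for each vertex $v$ and each edge $uv$ of a graph, then the regions correspond to the acyclic orientations of the graph. Counting these approximately was a long-standing problem (see~\cite{AFW}). It was recently solved by Guo and Mousa~\cite{GM} and by Arenas and Schild~\cite{AS}, who gave an FPRAS for the number of no-broken-circuit bases of a matroid, and hence for the number of regions of a hyperplane arrangement.

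Neither result answers Question~\ref{q:main}. The volume may exceed the number of regions by an exponential factor, as it does for complete graphs. Nor can we list the hyperplanes that $\cA$ induces in a fundamental domain, since a single $H_e$ may have exponentially many components. Our main result answers the question in full.

\begin{theorem}\label{thm:main}
There is an FPRAS for the number of regions of a toric arrangement.
\end{theorem}

We prove a more general statement. Let $\kappa\in\{1,2\}$, put $\GG\coloneqq(\RR/\ZZ)^\kappa$, and define $H_e\subseteq\GG^n$ as above, now with rational $\theta_e\in\GG$. When $\kappa=2$, this is an \emph{elliptic arrangement}~\cite{Bibby}. Call $A\subseteq E$ \emph{spanning} if the vectors $\chi_e$ with $e\in A$ span $\RR^n$. If $E$ is spanning, set
\[
  Z_\cA(y)\coloneqq\sum_{A\text{ spanning}}\Bigl|\bigcap_{e\in A}H_e\Bigr|\cdot(y-1)^{|A|-n}.
\]
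Then $Z_\cA(0)$ is the number of regions when $\kappa=1$, and it is $(-1)^n$ times the Euler characteristic of the complement when $\kappa=2$; see Lemma~\ref{lem:euler}.

\begin{theorem}\label{thm:general}
For $\kappa\in\{1,2\}$ and every rational $y\in[0,1]$, there is an FPRAS for $Z_\cA(y)$.
\end{theorem}

The \emph{arithmetic Tutte polynomial}~\cite{Moci} of a spanning list $X=(\chi_e)_{e\in E}$ of nonzero vectors in $\ZZ^n$ is
\[
  M_X(x,y)\coloneqq\sum_{A\subseteq E}\mu(A)\,(x-1)^{n-\rk A}(y-1)^{|A|-\rk A},
\]
where $\mu(A)$ is the index of the lattice generated by $(\chi_e)_{e\in A}$ in the lattice of all integer points of its span. If $\kappa=1$ and all $\theta_e$ vanish, then $Z_\cA(y)=M_X(1,y)$. Thus Theorem~\ref{thm:general} gives an FPRAS for $M_X$ on a segment. The next proposition shows that one should not expect an FPRAS anywhere else in the quadrant. In it, \#BIS is the problem of counting independent sets in bipartite graphs, which is believed to have no FPRAS~\cite{DGGJ}.

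\begin{proposition}\label{prop:hard}
Let $x,y\ge0$ be rational. If $x<1$, then there is no FPRAS for $M_X(x,y)$ unless $\mathrm{NP}=\mathrm{RP}$. If $x>1$, or if $x=1$ and $y>1$, then an FPRAS for $M_X(x,y)$ would give one for \textup{\#BIS}.
\end{proposition}

\section{Preliminaries}\label{sec:prelim}

\subsection{Proof overview}

We first recall the approach of~\cite{AS}. Leake, Lindberg, and Oveis Gharan~\cite{LLO} observed that the number of no-broken-circuit bases of a matroid is a sum of explicit weights over complete flags of flats. They proposed to sample flags by resampling one flat at a time. Arenas and Schild proved that this walk mixes rapidly. They perturb the denominators of the weights by a small quadratic term and then apply an inequality in each interval of rank three. That inequality uses the fact that two distinct points of a geometric lattice lie on exactly one line.

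A toric arrangement looks like a hyperplane arrangement near each of its vertices, and $Z_\cA(0)$ is the sum of the matroid counts over these vertices. There may be exponentially many vertices, so the walk has to move between them. We use flags of \emph{layers}, which are the components of intersections, and we allow the last member of the flag, a vertex, to be resampled as well. The flag weights and the quadratic perturbation are those of~\cite{LLO} and~\cite{AS}. The difficulty is that the layers do not form a lattice: two circles on a two-dimensional torus may be disjoint, or may meet in exponentially many points.

We prove a Poincar\'e inequality for this walk (Theorem~\ref{thm:poincare}) by induction on the flag. The inductive step rests on a quadratic identity in the spirit of the trickle-down theorem~\cite{Opp,ALOV}. The inductive statement is strengthened by a term in the spirit of the Brascamp--Lieb inequality~\cite{BL}. Compared with the case of a single matroid, the identity has exactly one extra term, namely the intersection form of the curves on a two-dimensional layer. This form is indefinite, but it has only one positive direction (Lemma~\ref{lem:index}), and a symmetry of the identity lets us remove that direction.

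The rest of this section collects the facts that we need about layers. Section~\ref{sec:hard} contains the short proof of Proposition~\ref{prop:hard}. We prove the Poincar\'e inequality in Section~\ref{sec:poincare} and deduce Theorems~\ref{thm:main} and~\ref{thm:general} in Section~\ref{sec:algorithm}.

\subsection{Layers}

Unless stated otherwise, $E$ is spanning and $m\coloneqq|E|\ge n\ge1$. A \emph{layer} is a connected component of a nonempty intersection $\bigcap_{e\in A}H_e$, where $A=\emptyset$ gives $\GG^n$. The \emph{rank} of this layer is $\rk A$. Layers of rank $n$ are points, and we call them \emph{vertices}. For a layer $F$, let
\[
  E(F)\coloneqq\{e\in E:F\subseteq H_e\}\qquad\text{and}\qquad|F|\coloneqq|E(F)|,
\]
and let $M_F$ be the matroid represented by $(\chi_e)_{e\in E(F)}$. We write $F\prec p$, and say that $p$ \emph{covers} $F$, if $p\subseteq F$ is a layer whose rank is one more than that of $F$. In this case we put $a(F,p)\coloneqq|p|-|F|\ge1$.

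Suppose that $F$ has rank $j$. Choose $t\in F$ and a basis $v_1,\dots,v_{n-j}$ of the lattice of integer vectors orthogonal to all $\chi_e$ with $e\in E(F)$. The map $s\mapsto t+\sum_iv_is_i$ identifies $\GG^{n-j}$ with $F$. In these coordinates, the equation of $H_e$ has the integer coefficient vector $\chi_e^F\coloneqq(\langle\chi_e,v_i\rangle)_i$.

\begin{lemma}\label{lem:layers}
The following holds.
\begin{enumerate}[label=(\roman*)]
\item\label{it:local} For every layer $S$, the map $F\mapsto E(F)$ is an isomorphism from the layers containing $S$, ordered by reverse inclusion, to the lattice of flats of $M_S$.
\item\label{it:conn} Let $F$ have rank at most $n-2$. Join two distinct covers of $F$ if some layer covers both. The resulting graph is connected.
\item\label{it:det} Let $F$ have rank $n-2$. One can assign to each cover $p$ of $F$ a nonzero vector $v_p\in\ZZ^2$ so that $|p\cap q|=|\det(v_p,v_q)|^\kappa$ for all $p\ne q$.
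\end{enumerate}
\end{lemma}

\begin{proof}
A layer containing $S$ is the component through $S$ of $\bigcap_{e\in A}H_e$ for some $A\subseteq E(S)$. It depends only on the span of $A$, and it lies in $H_e$ exactly when $e\in E(S)$ and $\chi_e$ is in this span. This proves~\ref{it:local}.

The covers of $F$ are the components of the sets $H_e\cap F$ with $\chi_e^F\ne0$, and all these sets are nonempty. Each cover $p$ has the form $\{s:\langle v_p,s\rangle=\varphi_p\}$, where $v_p$ is a primitive integer vector parallel to $\chi_e^F$. Distinct covers with parallel vectors are disjoint. Covers with nonparallel vectors intersect, and every component of their intersection covers both. Since $E$ is spanning, the vectors $v_p$ are not all parallel, which gives~\ref{it:conn}. Finally, a nonsingular integer $2\times2$ system with determinant $\delta$ has $|\delta|^\kappa$ solutions in $\GG^2$, which gives~\ref{it:det}.
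\end{proof}

We will often use the following consequence of~\ref{it:local}. If $S\subseteq F$ are layers, then the sets $E(p)\setminus E(F)$ with $F\prec p$ and $p\supseteq S$ partition $E(S)\setminus E(F)$.

\subsection{Counting with flags}

Grouping the terms of $Z_\cA$ by the points of the intersections gives
\begin{equation}\label{eq:local}
  Z_\cA(y)=\sum_{P\text{ vertex}}T_{M_P}(1,y),
\end{equation}
where $T$ is the ordinary Tutte polynomial. In particular, $Z_\cA$ has nonnegative coefficients and degree at most $m$. The next lemma is well known~\cite{ERS,Moci,Bibby}, and we include its short proof.

\begin{lemma}\label{lem:euler}
If $\kappa=1$, then $\cA$ has $Z_\cA(0)$ regions. If $\kappa=2$, then the complement of $\cA$ has Euler characteristic $(-1)^nZ_\cA(0)$.
\end{lemma}

\begin{proof}
The intersection over a nonspanning set is a disjoint union of tori of positive dimension, so its Euler characteristic is zero. By inclusion--exclusion, the compactly supported Euler characteristic of the complement is $(-1)^nZ_\cA(0)$. If $\kappa=2$, the complement is a manifold of even dimension, so this is also its ordinary Euler characteristic. If $\kappa=1$, each region is the image of a bounded open convex set in $\RR^n$. No two points of this set differ by a nonzero integer vector, as some $\chi_e$ takes a nonzero integer value on such a vector. Hence every region is an open $n$-cell and contributes $(-1)^n$.
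\end{proof}

A \emph{flag} is a sequence of layers $\GG^n=F_0\prec F_1\prec\dots\prec F_n$. It is shown in~\cite[Section~1.4]{LLO} (see also~\cite[Lemma~2.1 and Proposition~2.3]{AS}) that every loopless matroid $M$ of rank $n$ satisfies
\[
  T_M(1,0)=\sum\prod_{i=1}^n\frac{|E_i|-|E_{i-1}|}{|E_i|},
\]
where the sum is over all maximal chains of flats $\emptyset=E_0\subset\dots\subset E_n$. Together with~\eqref{eq:local} and Lemma~\ref{lem:layers}\,\ref{it:local}, this gives
\begin{equation}\label{eq:flags}
  Z_\cA(0)=\sum_{\text{flags}}\prod_{i=1}^n\frac{a(F_{i-1},F_i)}{|F_i|}.
\end{equation}

\subsection{Index lemma}

The next lemma is the only place where the proof of rapid mixing uses $\kappa\le2$. For $\kappa=1$, it is a form of Minkowski's inequality for mixed areas.

\begin{lemma}\label{lem:index}
Let $F$ have rank $n-2$. For real vectors $x$ indexed by the covers of $F$, let
\[
  Q(x)\coloneqq\sum_{p\ne q}|p\cap q|\,x_px_q.
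\]
For every $x$ and every vector $a$ with positive entries, there is $c\in\RR$ with $Q(x+ca)\le0$.
\end{lemma}

\begin{proof}
Write the vectors from Lemma~\ref{lem:layers}\,\ref{it:det} as $v_p=r_p(\cos\alpha_p,\sin\alpha_p)$ with $r_p>0$. Then
\[
  Q(x)=\sum_{p,q}r_p^\kappa r_q^\kappa\,|\sin(\alpha_p-\alpha_q)|^\kappa\,x_px_q.
\]
The expansions
\[
  |\sin\alpha|=\frac2\pi-\frac4\pi\sum_{h\ge1}\frac{\cos2h\alpha}{4h^2-1}
  \qquad\text{and}\qquad
  \sin^2\alpha=\frac12-\frac{\cos2\alpha}2
\]
show that $|\sin\alpha|^\kappa=c_0-\sum_{h\ge1}c_h\cos2h\alpha$ with all $c_h\ge0$. Consequently,
\[
  Q(x)=c_0\Bigl(\sum_pr_p^\kappa x_p\Bigr)^2-\sum_{h\ge1}c_h\Bigl|\sum_pr_p^\kappa x_pe^{2\mathrm{i}h\alpha_p}\Bigr|^2.
\]
It suffices to choose $c$ so that $\sum_pr_p^\kappa(x_p+ca_p)=0$.
\end{proof}

\section{The hard points}\label{sec:hard}

For a multigraph $G$ with vertex set $V$ and a real $z\ge0$, let
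\[
  \Pi_G(z)\coloneqq\sum_{\tau\colon V\to\ZZ/3\ZZ}z^{\mono(\tau)}
\]
be the partition function of the three-state Potts model, where $\mono(\tau)$ counts monochromatic edges. Goldberg and Jerrum~\cite{GJ} proved that, for every rational $z>1$, an FPRAS for $\Pi_G(z)$ would give one for \#BIS. For $0\le z<1$, there is no FPRAS unless $\mathrm{NP}=\mathrm{RP}$. Indeed, after replacing every edge by $O(|V|)$ parallel copies, the value is at least $1$ if $G$ is $3$-colourable and at most $1/10$ otherwise.

\begin{proof}[Proof of Proposition~\ref{prop:hard}]
We reduce from the approximation of $\Pi_G$, where we may assume that $G$ is connected and loopless.

\smallskip
\noindent\underline{Case 1}: $x\ne1$.
\smallskip

Orient the edges of $G$ and denote their set by $E$. Let $\mathcal{C}\subseteq(\ZZ/3\ZZ)^E$ consist of the vectors $(\tau(u)-\tau(v))_{uv\in E}$, and let $\Lambda\subseteq\ZZ^E$ be the preimage of $\mathcal{C}$. A basis of the lattice $\Lambda$ can be found in polynomial time. Let $X$ be the list of the vectors $3\cdot\mathbf{1}_e$ with $e\in E$, written in this basis. Then $X$ is linearly independent, and $\mu(A)$ is the number of vectors of $\mathcal{C}$ supported in $A$. Hence
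\[
  M_X(x,y)=\sum_{c\in\mathcal{C}}\ \sum_{A\supseteq\operatorname{supp}c}(x-1)^{|E|-|A|}=\sum_{c\in\mathcal{C}}x^{|E|-|\operatorname{supp}c|}=\frac{\Pi_G(x)}{3}.
\]

\smallskip
\noindent\underline{Case 2}: $x=1$ and $y>1$.
\smallskip

Let $n\coloneqq|V|$. Let $X\subseteq\ZZ^V$ consist of $h$ copies of $3\cdot\mathbf{1}_v$ for each vertex $v$, and of $\mathbf{1}_u-\mathbf{1}_v$ for each edge $uv$. In a spanning sublist, every vertex is joined by a path of chosen edges to a vertex $v$ for which some copy of $3\cdot\mathbf{1}_v$ is chosen. So the vertices of the arrangement with all $\theta_e=0$ are the points $P=\tau/3$ with $\tau\colon V\to\ZZ/3\ZZ$. The contribution of such a point to $(y-1)^nM_X(1,y)$ is the sum of $(y-1)^{|A|}$ over spanning $A\subseteq E(P)$. This lies between $(y^h-1)^ny^{\mono(\tau)}$ and $y^{hn+\mono(\tau)}$. Therefore
\[
  (1-y^{-h})^n\,\Pi_G(y)\le y^{-hn}(y-1)^nM_X(1,y)\le\Pi_G(y),
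\]
and $h=O(\log(n/\eps))$ suffices for relative error $\eps$.
\end{proof}

\section{The Poincar\'e inequality}\label{sec:poincare}

Throughout this section, $k\ge1$ is fixed and
\[
  \eta\coloneqq\frac1{4nm},\qquad d(s)\coloneqq k+s-\eta s^2,\qquad D\coloneqq k+m.
\]
For a layer $F$, we write $d_F\coloneqq d(|F|)$, so that $1\le d_F\le D$. Let $\pi_k$ be the distribution on flags proportional to
\begin{equation}\label{eq:weight}
  w_k(F_0,\dots,F_n)\coloneqq\prod_{i=1}^n\frac{a(F_{i-1},F_i)}{d_{F_i}}.
\end{equation}
All expectations are with respect to $\pi_k$, and $\EE_i$ denotes the conditional expectation given all layers of the flag except $F_i$. Our goal is the following statement.

\begin{theorem}\label{thm:poincare}
Every real function $f$ on flags satisfies
\[
  \Var f\le\frac D\eta\sum_{i=1}^n\EE\bigl[(f-\EE_if)^2\bigr].
\]
\end{theorem}

\subsection{Local quadratic forms}

Define positive numbers $W_F$ by
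\begin{equation}\label{eq:W}
  d_FW_F=\sum_{p\succ F}a(F,p)W_p\quad\text{if $F$ is not a vertex},\qquad d_PW_P=1\quad\text{if $P$ is a vertex}.
\end{equation}
Under $\pi_k$, the flag is a Markov chain that moves from $F$ to its cover $p$ with probability $a(F,p)W_p/(d_FW_F)$.

Fix a layer $F$ of rank $j<n$. The letters $p,q,q'$ will range over the covers of $F$, and $\ell$ over the layers of rank $j+2$ contained in $F$. Put
\[
  a_p\coloneqq|p|-|F|,\qquad a_\ell\coloneqq|\ell|-|F|=\sum_{p\prec\ell}a_p,\qquad b_p\coloneqq\frac{d_p-d_F}{a_p}=1-\eta(|F|+|p|)\ge\frac12.
\]
Let $B=B_F$ be the symmetric matrix with zero diagonal and with entries $B_{pq}\coloneqq\sum_{\ell\succ p,q}W_\ell$ for $p\ne q$. If $j=n-1$, then $B=0$. For $x=(x_p)$, define
\[
  A\coloneqq B-\diag(b_pW_p)\qquad\text{and}\qquad K_F(x)\coloneqq\frac1{W_F}\Bigl(\sum_pW_px_p\Bigr)^2-x^\top Ax.
\]

Now suppose that $j\le n-2$. For $p\prec\ell$, set
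\[
  x_\ell\coloneqq\sum_{q\prec\ell}x_q,\qquad x^p_\ell\coloneqq x_\ell-x_p,\qquad z_{p\ell}\coloneqq a_\ell x_p-a_px_\ell.
\]
The vector $x^p$ is indexed by the covers of $p$, and $(Bx)_p=\sum_{\ell\succ p}W_\ell x^p_\ell$. We need two more quadratic forms,
\[
  \Gamma(x)\coloneqq\sum_p\frac{a_p}{W_p}(Ax)_p^2-d_F\,x^\top Ax
  \qquad\text{and}\qquad
  R(x)\coloneqq\sum_\ell W_\ell\sum_{p\prec\ell}z_{p\ell}^2.
\]
Finally, let $Q$ be the form from Lemma~\ref{lem:index} if $j=n-2$, and let $Q\coloneqq0$ if $j<n-2$.

\begin{lemma}\label{lem:identity}
If $F$ has rank at most $n-2$, then for every $x$,
\[
  \Gamma(x)=\sum_pa_pK_p(x^p)+\eta R(x)-Q(x).
\]
\end{lemma}

\begin{proof}
Let $s_\ell\coloneqq x_\ell^2-\sum_{p\prec\ell}x_p^2$, which is the sum of $x_qx_{q'}$ over ordered pairs of distinct $q,q'\prec\ell$. We first show that
\begin{equation}\label{eq:rank3}
  \sum_pa_p\,(x^p)^\top B_p\,x^p=\sum_\ell s_\ell\sum_{S\succ\ell}a(\ell,S)W_S=\sum_\ell d_\ell W_\ell s_\ell-Q(x).
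\end{equation}
Expand the left side in the variables $x_q$. We obtain the sum of $a_pW_Sx_qx_{q'}$ over all layers $S\subseteq F$ of rank $j+3$ and all triples $(p,q,q')$ of atoms of the geometric lattice $[F,S]$ whose join is $S$. Given $S$ and $q\ne q'$, let $\ell$ be the join of $q$ and $q'$ in this lattice. The admissible $p$ are the atoms not below $\ell$, and their weights $a_p$ add up to $a(\ell,S)$. This proves the first equality.

If $j<n-2$, the second equality follows from~\eqref{eq:W}. If $j=n-2$, then each $\ell$ is a vertex, so the inner sum is empty and $d_\ell W_\ell=1$. Since $\sum_\ell s_\ell=Q(x)$ in this case, the equality holds again.

Write $b_{p\ell}\coloneqq(d_\ell-d_p)/(a_\ell-a_p)$. By~\eqref{eq:rank3} and the definition of $K_p$,
\[
  \sum_pa_pK_p(x^p)-Q(x)=\sum_p\frac{a_p}{W_p}(Bx)_p^2+\sum_\ell W_\ell\Bigl(\sum_{p\prec\ell}a_pb_{p\ell}(x_\ell-x_p)^2-d_\ell s_\ell\Bigr).
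\]
Next, substitute $(Ax)_p=(Bx)_p-b_pW_px_p$ into $\Gamma$. Using $a_pb_p+d_F=d_p$ and $d_pW_p=\sum_{\ell\succ p}(a_\ell-a_p)W_\ell$, we get
\[
  \Gamma(x)=\sum_p\frac{a_p}{W_p}(Bx)_p^2+\sum_\ell W_\ell\Bigl(\sum_{p\prec\ell}b_p\bigl((a_\ell+a_p)x_p^2-2a_px_px_\ell\bigr)-d_Fs_\ell\Bigr).
\]
Subtracting the first of these displays from the second leaves $\sum_\ell W_\ell\rho_\ell$, where
\[
  \rho_\ell\coloneqq(d_\ell-d_F)s_\ell+\sum_{p\prec\ell}\Bigl(b_p\bigl((a_\ell+a_p)x_p^2-2a_px_px_\ell\bigr)-a_pb_{p\ell}(x_\ell-x_p)^2\Bigr).
\]
With $\beta\coloneqq1-2\eta|F|$, we have
\[
  d_\ell-d_F=a_\ell(\beta-\eta a_\ell),\qquad b_p=\beta-\eta a_p,\qquad b_{p\ell}=\beta-\eta(a_\ell+a_p).
\]
Thus $\rho_\ell$ is linear in $\beta$ and $\eta$. The coefficient of $\beta$ is
\[
  a_\ell s_\ell+\sum_{p\prec\ell}\bigl(a_\ell x_p^2-a_px_\ell^2\bigr)=0,
\]
and the coefficient of $\eta$ is
\[
  -a_\ell^2s_\ell+\sum_{p\prec\ell}a_p\bigl((a_\ell+a_p)x_\ell^2-2a_\ell x_px_\ell\bigr)=\sum_{p\prec\ell}(a_\ell x_p-a_px_\ell)^2.
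\]
Hence $\sum_\ell W_\ell\rho_\ell=\eta R(x)$, as required.
\end{proof}

We now describe the symmetry that allows us to discard $Q$. Keep $j\le n-2$, and write $a=(a_p)$. By~\eqref{eq:W},
\begin{equation}\label{eq:Aa}
  (Aa)_p=d_pW_p-a_pb_pW_p=d_FW_p\qquad\text{and}\qquad\sum_pa_pW_p=d_FW_F.
\end{equation}
In particular, $a$ lies in the kernel of $K_F$. The operator $L\coloneqq\diag(a_p/W_p)A$ is self-adjoint for the inner product
\[
  \langle x,x'\rangle\coloneqq\sum_p\frac{W_p}{a_p}x_px'_p.
\]
It satisfies $La=d_Fa$ and $\Gamma(x)=\langle Lx,(L-d_F)x\rangle$. Therefore $\Gamma$ does not change when a multiple of $a$ is added to $x$, and neither do the numbers $z_{p\ell}$. Applying Lemmas~\ref{lem:index} and~\ref{lem:identity}, we conclude that for every $x$ there is $\tilde x\in x+\RR a$ with
\begin{equation}\label{eq:key}
  \sum_pa_pK_p(\tilde x^p)\le\Gamma(x)-\eta R(x).
\end{equation}

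\subsection{Proof of Theorem~\ref{thm:poincare}}

Let $\sigma=(F_0,\dots,F_j)$ be an initial segment of a flag, with $j<n$ and $F\coloneqq F_j$. We write $\sigma p$ for its extension by a cover $p$ of $F$, and set
\[
  f_p\coloneqq\EE[f\mid\sigma p],\qquad u_p\coloneqq f_p-\EE[f\mid\sigma],\qquad\cE(\sigma)\coloneqq\sum_{i>j}\EE\bigl[(f-\EE_if)^2\bigm|\sigma\bigr].
\]
Note that $\sum_pa_pW_pu_p=0$. Theorem~\ref{thm:poincare} is the case $j=0$, $x=0$ of the following lemma.

\begin{lemma}\label{lem:induction}
Let $C\coloneqq D/\eta$. For all $\sigma$, $f$ and $x$ as above,
\begin{equation}\label{eq:induction}
  W_F\Var(f\mid\sigma)+2\sum_pW_px_pu_p-K_F(x)\le C\,W_F\,\cE(\sigma).
\end{equation}
\end{lemma}

\begin{proof}
We use downward induction on $j$. If $j=n-1$, then $K_F(x)\ge\frac12\sum_pW_px_p^2$, and so
\[
  2\sum_pW_px_pu_p-K_F(x)\le2\sum_pa_pW_pu_p^2=2d_FW_F\Var(f\mid\sigma).
\]
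Since $\cE(\sigma)=\Var(f\mid\sigma)$ and $1+2D\le C$, this proves~\eqref{eq:induction}.

Assume now that $j\le n-2$. The inductive hypothesis with $f=0$ shows that every $K_p$ is positive semidefinite.

\begin{claim}\label{clm:negative}
The operator $L$ is negative definite on $a^\perp=\{x:\sum_pW_px_p=0\}$.
\end{claim}

\begin{proof}
The off-diagonal entries of $L$ are nonnegative, and $L$ is irreducible by Lemma~\ref{lem:layers}\,\ref{it:conn}. Since $a$ is a positive eigenvector, the Perron--Frobenius theorem shows that $d_F$ is the largest eigenvalue of $L$ and that it is simple. Let $x\in a^\perp$ be an eigenvector with eigenvalue $\lambda<d_F$.

If $R(x)=0$, then $x_p/a_p=x_q/a_q$ whenever $p$ and $q$ have a common cover. By connectivity, $x$ would then be a multiple of $a$, which is impossible. So $R(x)>0$, and~\eqref{eq:key} gives
\[
  \lambda(\lambda-d_F)\langle x,x\rangle=\Gamma(x)\ge\eta R(x)>0.
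\]
It follows that $\lambda<0$.
\end{proof}

On $a^\perp$ we have $K_F(x)=-\langle x,Lx\rangle$, and $a$ lies in the kernel of $K_F$. Thus $K_F$ is positive semidefinite. The vector $(a_pu_p)_p$ lies in $a^\perp$, so by Claim~\ref{clm:negative} there is $x\in a^\perp$ with
\begin{equation}\label{eq:optimal}
  (Ax)_p=-W_pu_p\qquad\text{for all }p.
\end{equation}
This $x$ is a critical point of the left side of~\eqref{eq:induction}, which is concave in $x$. It therefore suffices to prove~\eqref{eq:induction} for this $x$. Put
\[
  I\coloneqq\sum_pW_px_pu_p\qquad\text{and}\qquad U\coloneqq\sum_pa_pW_pu_p^2.
\]
By~\eqref{eq:optimal}, we have $K_F(x)=I$ and $\Gamma(x)=U+d_FI$. We must show that
\begin{equation}\label{eq:goal}
  W_F\Var(f\mid\sigma)+I\le C\,W_F\,\cE(\sigma).
\end{equation}

Take $\tilde x$ as in~\eqref{eq:key}, and write $f_{p\ell}\coloneqq\EE[f\mid\sigma p\ell]$. Apply the inductive hypothesis to $\sigma p$ and $\tilde x^p$, multiply by $a_p$, and sum over $p$. This gives
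\begin{equation}\label{eq:summed}
  \sum_pa_pW_p\Var(f\mid\sigma p)+2J-\sum_pa_pK_p(\tilde x^p)\le C\sum_pa_pW_p\,\cE(\sigma p),
\end{equation}
where
\[
  J\coloneqq\sum_pa_p\sum_{\ell\succ p}W_\ell\,\tilde x^p_\ell\,(f_{p\ell}-f_p).
\]
By the law of total variance, the first term of~\eqref{eq:summed} equals $d_FW_F\Var(f\mid\sigma)-U$. By~\eqref{eq:key}, the sum $\sum_pa_pK_p(\tilde x^p)$ is at most $U+d_FI-\eta R(x)$. The next two claims deal with $J$.

\begin{claim}\label{clm:cross}
We have $J=U+d_FI-Y$, where $Y\coloneqq\sum_\ell W_\ell\sum_{p\prec\ell}z_{p\ell}f_{p\ell}$.
\end{claim}

\begin{proof}
The numbers $z_{p\ell}$ are the same for $x$ and $\tilde x$, so $a_p\tilde x^p_\ell=(a_\ell-a_p)\tilde x_p-z_{p\ell}$. The first part contributes nothing to $J$, because $\sum_{\ell\succ p}(a_\ell-a_p)W_\ell(f_{p\ell}-f_p)=0$. Hence $J=\sum_p\zeta_pf_p-Y$, where
\[
  \zeta_p\coloneqq\sum_{\ell\succ p}W_\ell z_{p\ell}=d_pW_px_p-a_p(Bx)_p=d_FW_px_p-a_p(Ax)_p=d_FW_px_p+a_pW_pu_p.
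\]
Since $\sum_{p\prec\ell}z_{p\ell}=0$ for every $\ell$, we have $\sum_p\zeta_p=0$. Thus $\sum_p\zeta_pf_p=\sum_p\zeta_pu_p=d_FI+U$.
\end{proof}

\begin{claim}\label{clm:error}
We have $2Y-\eta R(x)\le C\,d_FW_F\,\EE\bigl[(f-\EE_{j+1}f)^2\bigm|\sigma\bigr]$.
\end{claim}

\begin{proof}
Let $c_\ell\coloneqq\EE[f\mid\sigma,F_{j+2}=\ell]$. Since $\sum_{p\prec\ell}z_{p\ell}=0$, we may replace $f_{p\ell}$ by $f_{p\ell}-c_\ell$ in $Y$. Completing the square then gives
\[
  2Y-\eta R(x)\le\frac1\eta\sum_\ell W_\ell\sum_{p\prec\ell}(f_{p\ell}-c_\ell)^2.
\]
Given $\sigma$, the flag continues with $p$ and $\ell$ with probability
\[
  \frac{a_p(a_\ell-a_p)W_\ell}{d_Fd_pW_F}\ge\frac{W_\ell}{D\,d_FW_F}.
\]
Given $\sigma$ and $F_{j+2}$, the layer $F_{j+1}$ is independent of the later layers. Therefore $f_{p\ell}-c_\ell=\EE[f-\EE_{j+1}f\mid\sigma p\ell]$, and the claim follows from Jensen's inequality.
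\end{proof}

Substituting Claim~\ref{clm:cross} and the two preceding estimates into~\eqref{eq:summed}, we find that the terms involving $U$ cancel. We are left with
\[
  d_F\bigl(W_F\Var(f\mid\sigma)+I\bigr)\le C\sum_pa_pW_p\,\cE(\sigma p)+2Y-\eta R(x).
\]
The sum over $p$ equals $d_FW_F$ times the part of $\cE(\sigma)$ with $i>j+1$, and Claim~\ref{clm:error} supplies the term with $i=j+1$. Dividing by $d_F$ gives~\eqref{eq:goal}.
\end{proof}

\section{The algorithm}\label{sec:algorithm}

\subsection{Sampling flags}

\begin{proposition}\label{prop:sample}
For every integer $1\le k\le nm$, one can sample a flag whose law is within total variation distance $\delta$ of $\pi_k$, in time polynomial in the size of $\cA$ and $\log(1/\delta)$.
\end{proposition}

\begin{proof}
Consider the Markov chain that picks $i\in\{1,\dots,n\}$ uniformly and resamples $F_i$ from $\pi_k$, given the other layers. Its transition operator $\frac1n\sum_i\EE_i$ is positive semidefinite. By Theorem~\ref{thm:poincare}, its spectral gap is at least $\eta/(nD)$.

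Let $\Delta$ be the largest absolute value of a determinant of $n$ of the vectors $\chi_e$. Every flag is determined by an ordered basis and a point of the corresponding intersection, so there are at most $m^n\Delta^\kappa$ flags. Each has weight between $D^{-n}$ and $m^n$. Hence $\log(1/\min\pi_k)$ is polynomially bounded. By the standard spectral bound~\cite[Theorem~12.4]{LP}, the chain is within distance $\delta/2$ of $\pi_k$ after polynomially many steps from any initial flag.

It remains to implement the steps. We store a flag as the vertex $P=F_n$ together with the sets $E(F_i)$. The vertex solves $n$ independent equations of $\cA$, so it is a rational point of polynomial bit size. Any ordered basis gives an initial flag.

If $i<n$, then by Lemma~\ref{lem:layers}\,\ref{it:local} the candidates for $F_i$ correspond to the flats of $M_P$ strictly between $E(F_{i-1})$ and $E(F_{i+1})$. There are at most $m$ of them, and we can list them with their weights.

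If $i=n$, put $F\coloneqq F_{n-1}$. We must choose a vertex $P'\succ F$ with probability proportional to $a(F,P')/d_{P'}$. Write $F=\{P+vs:s\in\GG\}$ with $v\in\ZZ^n$ primitive, and let $c_e\coloneqq\langle\chi_e,v\rangle$. Choose $e$ with probability proportional to $|c_e|^\kappa$. Then choose $s$ uniformly among the $|c_e|^\kappa$ solutions of $c_es=\theta_e-\langle\chi_e,P\rangle$, and put $P'\coloneqq P+vs$. This produces each vertex on $F$ with probability proportional to $a(F,P')$. Accept $P'$ with probability $1/d_{P'}\ge1/D$, and otherwise repeat.

All probabilities involved are rational numbers of polynomial bit size. Truncating the repetitions and using fair bits therefore adds an error of at most $\delta/2$ at polynomial cost.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:general}}

Let $N_k$ be the sum of the weights~\eqref{eq:weight} over all flags. Let $w_0$ be the weight in~\eqref{eq:flags}, so that the corresponding sum is $N_0=Z_\cA(0)$. Finally, let $N_\infty$ be the sum of $\prod_ia(F_{i-1},F_i)$ over all flags.

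A flag together with a choice of $e_i\in E(F_i)\setminus E(F_{i-1})$ for each $i$ is the same thing as an ordered basis together with a point of its intersection. Hence
\[
  N_\infty=n!\sum_{|A|=n}|\det(\chi_e)_{e\in A}|^\kappa=n!\cdot Z_\cA(1).
\]
For $\kappa=2$, this is computed exactly by the Cauchy--Binet formula. For $\kappa=1$, it is $n!$ times the volume of the zonotope $\sum_e[0,1]\chi_e$. Membership in the zonotope is a linear program, so this volume has an FPRAS~\cite{DFK,DGH}. This settles the case $y=1$ of Theorem~\ref{thm:general}. Two cases remain.

\smallskip
\noindent\underline{Case 1}: $y=0$.
\smallskip

Put $k^*\coloneqq nm$, and write $d_k$ for the function $d$ with parameter $k$. We have
\[
  Z_\cA(0)=N_\infty\cdot\frac{N_{k^*}}{N_\infty}\cdot\prod_{k=1}^{k^*}\frac{N_{k-1}}{N_k},
\]
where
\[
  \frac{N_{k-1}}{N_k}=\EE_{\pi_k}\Bigl[\frac{w_{k-1}}{w_k}\Bigr]
  \qquad\text{and}\qquad
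  \frac{N_\infty}{N_{k^*}}=(k^*)^n\,\EE_{\pi_{k^*}}\Bigl[\prod_{i=1}^n\frac{d_{k^*}(|F_i|)}{k^*}\Bigr].
\]
The last random variable lies between $1$ and $(1+1/n)^n\le3$.

To bound the others, note that $|F_i|\ge i$ and that $d_k$ is increasing on $[0,m]$. So $d_k(|F_i|)\ge d_k(i)\ge i$ for all $k\ge1$. For $k\ge2$, it follows that
\[
  1\le\frac{w_{k-1}}{w_k}=\prod_{i=1}^n\Bigl(1+\frac1{d_{k-1}(|F_i|)}\Bigr)\le\prod_{i=1}^n\Bigl(1+\frac1i\Bigr)=n+1.
\]
Similarly,
\[
  \frac34\le\frac{w_0}{w_1}=\prod_{i=1}^n\Bigl(1+\frac1{|F_i|}-\eta|F_i|\Bigr)\le n+1.
\]
By Proposition~\ref{prop:sample} and Hoeffding's inequality, we can estimate each of these $k^*+1$ expectations in polynomial time, with relative error $\eps/(10(k^*+1))$ and failure probability $1/(10(k^*+1))$. Combining the estimates with one for $N_\infty$ gives the FPRAS.

\smallskip
\noindent\underline{Case 2}: $0<y<1$.
\smallskip

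We reduce to Case~1 by the series and parallel extensions of~\cite{JVW}. Let $r\coloneqq\lceil4m/\eps\rceil$, and let $h$ be the least integer for which $y'\coloneqq(1-1/r)^h\le y$. Then $h=O(r)$, as $y$ is fixed, and $(1-1/r)y\le y'\le y$. Since $Z_\cA$ has nonnegative coefficients and degree at most $m$,
\[
  (1-\eps/4)Z_\cA(y)\le Z_\cA(y')\le Z_\cA(y).
\]

Form an arrangement $\cA'$ as follows. Take $h$ copies of every $e\in E$. For each copy, introduce $r-1$ new coordinates $s_1,\dots,s_{r-1}\in\GG$, and replace its equation by the $r$ equations
\[
  s_1=0,\quad\dots,\quad s_{r-1}=0,\qquad\langle\chi_e,t\rangle+s_1+\dots+s_{r-1}=\theta_e.
\]
A spanning subset of $\cA'$ contains at least $r-1$ equations from each group. A full group forces $s=0$ and imposes the equation of $H_e$ on $t$. Each of the $r$ subsets of size $r-1$ determines $s$ uniquely and imposes no condition on $t$. We now sum over the sets of copies whose groups are full, using $\sum_{i=1}^h\binom hi(-1/r)^i=y'-1$. This gives
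\[
  Z_{\cA'}(0)=(-1)^nr^{hm}\sum_{A\subseteq E\text{ spanning}}\Bigl|\bigcap_{e\in A}H_e\Bigr|\,(y'-1)^{|A|}=r^{hm}(1-y')^n\,Z_\cA(y').
\]
The size of $\cA'$ is polynomial in $1/\eps$ and the size of $\cA$, so Case~1 applies. This completes the proof of Theorem~\ref{thm:general}.

\smallskip
To deduce Theorem~\ref{thm:main}, suppose that the vectors $\chi_e$ span a space of dimension $n'\le n$. Using the Hermite normal form, we can find in polynomial time a unimodular change of coordinates after which the equations involve only the first $n'$ coordinates. Discarding the other coordinates does not change the number of regions and makes $E$ spanning. The theorem now follows from Lemma~\ref{lem:euler} and Theorem~\ref{thm:general} with $\kappa=1$ and $y=0$. \qed

\section{Remarks}\label{sec:remarks}

Theorem~\ref{thm:general} and Proposition~\ref{prop:hard} determine the rational points of the nonnegative quadrant at which the arithmetic Tutte polynomial has an FPRAS, provided that \#BIS has none. Our argument says nothing about $x=1$ and $-1\le y<0$. The ordinary Tutte polynomial of a graph is a special case of $M_X$, and to our knowledge the complexity of approximating it on this segment is also open (see~\cite{GJsign}).

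The proof of Theorem~\ref{thm:poincare} uses only two properties of the layers: the local structure in Lemma~\ref{lem:layers}\,\ref{it:local}--\ref{it:conn} and the index property in Lemma~\ref{lem:index}. The first holds in $\GG^n$ for every $\kappa$. Our proof of the second breaks down at $\kappa=3$, because the coefficient of $\cos4\alpha$ in the Fourier series of $|\sin\alpha|^3$ is positive. This suggests that the restriction on $\kappa$ may be necessary.

\begin{question}
Is it NP-hard to approximate $Z_\cA(0)$ for every fixed $\kappa\ge3$?
\end{question}

\end{document}
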